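\documentclass[10pt,reqno]{amsproc}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A hypergeometric series of level two and the sign uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lee's bound $\rA_+(d)\le\sqrt{2\lfloor d/16\rfloor+2}$ for the Bourgain--Clozel--Kahane constant in dimensions divisible by $4$, including its strictness for $d\ne12$.
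The proof has no induction on the weight and no use for the divisibility of $d$. It gives
\[
\rA_+(d)\le\sqrt{2\left\lceil\frac{d+4}{16}\right\rceil}
\]
in every dimension.
The required signs are read off from one modular differential equation, written in the Hauptmodul of $\Gamma_0(2)$.
\end{abstract}

\maketitle

\section{Introduction}

The sign uncertainty principle limits how early a function and its Fourier transform can both become nonnegative.
We use the normalization $\widehat f(\by)=\int_{\bR^d}f(\bx)e^{-2\pi i\langle\bx,\by\rangle}\,\dd\bx$.
Let $\mathcal A_+(d)$ consist of the continuous functions $f$ on $\bR^d$ such that both $f$ and $\widehat f$ are
\begin{enumerate}
\item integrable and real-valued,
\item nonpositive at the origin, and
\item nonnegative outside some ball.
\end{enumerate}
Write $r(f)$ for the infimum of the radii $R\ge0$ such that $f\ge0$ on $\{\|\bx\|\ge R\}$.
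Bourgain, Clozel, and Kahane \cite{BCK} showed that
\[
\rA_+(d):=\inf_{f\in\mathcal A_+(d)\setminus\{0\}}\sqrt{r(f)\,r(\widehat f)}
\]
is positive, and gave the upper bound $\sqrt{(d+2)/(2\pi)}$.

Cohn and Gon\c{c}alves \cite{CG} obtained the exact value $\rA_+(12)=\sqrt2$ by the method of Viazovska \cite{Via}.
Feigenbaum, Grabner, and Hardin \cite{FGH} extended that construction of Fourier eigenfunctions to all dimensions divisible by $4$.
Lee \cite[Theorem 1.1]{Lee} then proved that their $+1$-eigenfunctions have the required signs, and deduced that
\begin{equation}\label{eqn:lee}
\rA_+(d)\le\sqrt{2\left\lfloor\frac d{16}\right\rfloor+2}\qquad(4\mid d),
\end{equation}
with strict inequality for $d\ne12$.
The limit $\rA_+(d)/\sqrt d\to1/\pi$ of \cite[Chapter 1]{OAI} is stronger for large $d$, but does not give a bound in any specified dimension.

Lee's proof treats $d\equiv0$ and $d\equiv4\pmod 8$ separately.
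Positivity is reduced to that of the extremal quasimodular forms of depth $2$ in the first case, and of a companion family of level $2$ in the second.
These families are handled by recurrences in the weight, and the sign at the origin takes two further inductions on Fourier coefficients.
We give a direct proof that needs none of these steps and works in all dimensions.

\begin{theorem}\label{thm:main}
Let $d\ge1$ be an integer. Then
\[
\rA_+(d)\le\sqrt{2\left\lceil\frac{d+4}{16}\right\rceil},
\]
with strict inequality for $d\ne12$.
\end{theorem}

If $4\mid d$, then $\lceil(d+4)/16\rceil=\lfloor d/16\rfloor+1$, so Theorem \ref{thm:main} contains \eqref{eqn:lee} and its strictness.

The simplification comes from the choice of coordinate.
A monic third-order modular differential equation of level $1$ is hypergeometric in $1728/j$ (see \cite{FM}), and this is the variable used in \cite{Lee}.
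It reaches the singular point $1$ at $z=i$, so the series describes only half of the imaginary axis.
The same equation is also hypergeometric in $-u$, where $u=64\,\eta(2z)^{24}/\eta(z)^{24}$.
This variable is negative on the whole imaginary axis, so positivity follows from Euler's integral.
The sign at the origin follows from the two-term recurrence for the coefficients in $u$, whose ratio is a quotient of products of linear factors.

Several ingredients come from earlier work.
For $4\mid d$, the differential equation and the eigenfunctions are those of \cite{FGH}; see Remark \ref{rem:compare}.
The contour integral in Section \ref{sec:eigen} is Viazovska's \cite{Via}.
As in \cite{Lee}, we control the value at the origin through the first few coefficients of the logarithmic part of the integrand, and obtain strictness by adding a Gaussian.
The passage from $1728/j$ to $-u$ is a form of Bailey's cubic transformation \cite{Bai}.
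Closest to our construction are the conformal bootstrap functionals of Maz\'a\v{c} and Paulos \cite{MP1,MP2}, which Hartman, Maz\'a\v{c}, and Rastelli \cite{HMR} turned into Fourier eigenfunctions in arbitrary dimension.
Their kernels are built from ${}_3F_2$ series in the same variable, and the idea of deriving the functional equation from the symmetries of a third-order equation appears in \cite[Appendix A.3]{MP1}.
We assume no result from these papers: the proof uses only the classical facts in Section \ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Modular forms of level $2$}

We refer to \cite{Zag} for background.
For $z$ in the upper half plane $\bH$, put $q=e^{2\pi iz}$ and $D=\frac1{2\pi i}\frac{\dd}{\dd z}$.
Let $E_2=1-24q-\cdots$, $E_4=1+240q+\cdots$, and $E_6=1-504q-\cdots$ be the Eisenstein series.
The function $\eta=q^{1/24}\prod_{m\ge1}(1-q^m)$ satisfies $D\eta=E_2\eta/24$ and $\eta(-1/z)=(z/i)^{1/2}\eta(z)$.
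Set
\begin{equation}\label{eqn:uV}
u=64\frac{\eta(2z)^{24}}{\eta(z)^{24}}=64q\prod_{m\ge1}(1+q^m)^{24},\qquad
V=\frac{\eta(z)^{16}}{\eta(2z)^8}=\prod_{m\ge1}\left(\frac{1-q^m}{1+q^m}\right)^8,
\end{equation}
and $W=Du/u=2E_2(2z)-E_2(z)=1+24q+\cdots$.
The functions $z/i$, $\eta$, $u$, and $V$ have no zeros in $\bH$ and are positive on the imaginary axis.
We define their real powers using the logarithms that are real on that axis.
Thus every power of $V$ has period $1$, and $\log u(z+1)=\log u(z)+2\pi i$.
From the definitions and the transformation law of $\eta$,
\begin{equation}\label{eqn:uS}
V^3u=64\eta^{24},\qquad u(-1/z)=1/u(z/2).
\end{equation}

The functions $W$, $V$, and $uV$ are modular forms on $\Gamma_0(2)$ of weights $2$, $4$, and $4$.
A form of weight $4$ or $6$ on this group is determined by its coefficients of $q^0$ and $q^1$, whence
\begin{equation}\label{eqn:level2}
W^2=V(1+u),\qquad E_4=V(1+4u),\qquad E_6=WV(1-8u).
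\end{equation}

\subsection{Serre derivative}

For real $k$, let $\partial_k=D-\frac k{12}E_2$, $\partial_k^2=\partial_{k+2}\partial_k$, and $\partial_k^3=\partial_{k+4}\partial_k^2$.
We have $\partial_{k+l}(gh)=(\partial_kg)h+g\,\partial_lh$ and $\partial_k\eta^{2k}=0$.
For even integers $k$, the operator $\partial_k$ intertwines the slash actions of $\SL_2(\bZ)$ in weights $k$ and $k+2$.
By \eqref{eqn:uS}, $DV/V=(E_2-W)/3$. Therefore
\begin{equation}\label{eqn:serre}
\partial_{4a}(V^au^r)=\left(r-\frac a3\right)WV^au^r,\qquad \partial_2W=\frac{V(2u-1)}6,
\end{equation}
where the second formula comes from applying the first to $W^2=V+Vu$.

\subsection{Euler's integral}

Suppose that $b_j>a_j>0$ for $j=1,2$, and let $\mu_j$ be the probability measure on $(0,1)$ with density proportional to $s^{a_j-1}(1-s)^{b_j-a_j-1}$.
Its $m$-th moment is $(a_j)_m/(b_j)_m$.
For real $a_3$ and $|v|<1$, the binomial series gives
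\begin{equation}\label{eqn:euler}
{}_3F_2(a_1,a_2,a_3;b_1,b_2;-v):=\sum_{m\ge0}\frac{(a_1)_m(a_2)_m(a_3)_m}{(b_1)_m(b_2)_m}\frac{(-v)^m}{m!}
=\iint\frac{\dd\mu_1(s_1)\,\dd\mu_2(s_2)}{(1+vs_1s_2)^{a_3}}.
\end{equation}
The right-hand side is real analytic and positive for all $v>-1$.

\section{A modular linear differential equation}

Fix $d\ge1$ and put
\[
n=\left\lceil\frac{d+4}{16}\right\rceil,\qquad k=2-\frac d2,\qquad \kappa=2n-\frac d8,\qquad \nu=n+\kappa.
\]
Then $\kappa\ge\frac12$, $\nu\ge\frac32$, and $\frac k4=\kappa+\frac12-2n$.
We will use the equation of weight $k$ whose exponents at the cusp are $-n$, $1-n$, and $\kappa$.

\subsection{Hypergeometric form}

Define
\begin{align*}
P(r)&=(r+n)(r+n-1)(r-\kappa),\\
Q(r)&=-8P\left(\tfrac k8-\tfrac r2\right)=\left(r-\kappa-\tfrac12\right)\left(r-\kappa+\tfrac32\right)\left(r+\kappa+2n-\tfrac12\right).
\end{align*}
The roots of the monic cubic $I(\rho)=P(\rho+\frac k{12})$ add up to $1-2n+\kappa-\frac k4=\frac12$.
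Hence there are real $\alpha,\beta$ with
\[
I(\rho)=\rho\left(\rho-\tfrac16\right)\left(\rho-\tfrac13\right)+\alpha\rho+\beta.
\]
Let $L=\partial_k^3+\alpha E_4\partial_k+\beta E_6$, and let $\cS$ be the space of holomorphic solutions of $Lh=0$ on $\bH$.
Since $L$ is monic in $D$ with holomorphic coefficients, every local solution extends to an element of $\cS$.
We also need the involution
\[
h^*(z)=(z/i)^{-k}h(-1/z).
\]

\begin{lemma}\label{lem:ode}
The space $\cS$ is stable under $h\mapsto h^*$ and $h(z)\mapsto h(z\pm1)$.
For large $\im z$, with $\theta=u\frac{\dd}{\dd u}=W^{-1}D$, we have
\begin{equation}\label{eqn:ode}
L(V^{k/4}g)=WV^{1+k/4}\bigl(P(\theta)+uQ(\theta)\bigr)g.
\end{equation}
\end{lemma}

\begin{proof}
We have $L(\eta^{2k}g)=\eta^{2k}L_0g$, where $L_0=\partial_0^3+\alpha E_4\partial_0+\beta E_6$ satisfies $L_0(g\circ\gamma)=(L_0g)|_6\gamma$ for $\gamma\in\SL_2(\bZ)$.
The factor $\eta^{2k}$ is fixed by $*$ and is multiplied by a constant under $z\mapsto z\pm1$. This proves stability.

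Both sides of \eqref{eqn:ode} are linear differential operators in $\theta$ applied to $g$, so it suffices to take $g=u^r$ for all real $r$.
Put $h=V^{k/4}u^r$ and $\rho=r-\frac k{12}$. By \eqref{eqn:level2} and \eqref{eqn:serre},
\begin{align*}
\partial_kh&=\rho Wh,\\
\partial_k^2h&=\left[\rho(\rho-\tfrac16)+\rho(\rho+\tfrac13)u\right]Vh,\\
\partial_k^3h&=\left[\rho(\rho-\tfrac16)(\rho-\tfrac13)+\rho(\rho+\tfrac13)(\rho+\tfrac23)u\right]WVh.
\end{align*}
The other two terms of $Lh$ add up to $[\alpha\rho(1+4u)+\beta(1-8u)]WVh$.
Thus $Lh=[I(\rho)-8I(-\rho/2)u]WVh=[P(r)+Q(r)u]WVh$.
\end{proof}

\subsection{A positive solution}

By \eqref{eqn:ode}, the series $V^{k/4}\sum_{m\ge0}\gamma_mu^{\kappa+m}$ is a solution if
\[
\frac{\gamma_{m+1}}{\gamma_m}=-\frac{Q(\kappa+m)}{P(\kappa+m+1)}
=-\frac{(m-\frac12)(m+\frac32)(m+2\nu-\frac12)}{(m+\nu)(m+\nu+1)(m+1)}.
\]
So there is a function $\varphi\in\cS$ given for large $\im z$ by
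\begin{equation}\label{eqn:phi}
\varphi=V^{k/4}u^\kappa F(u),\qquad F(v)={}_3F_2\left(-\tfrac12,\tfrac32,2\nu-\tfrac12;\nu,\nu+1;-v\right).
\end{equation}
It is $O(e^{-2\pi\kappa\im z})$ as $\im z\to\infty$, and
\begin{equation}\label{eqn:phiT}
\varphi(z+1)=e^{2\pi i\kappa}\varphi(z)=-e^{\pi ik/2}\varphi(z).
\end{equation}
We set $\psi=\varphi^*\in\cS$.

\begin{proposition}\label{prop:pos}
Both $\varphi(it)$ and $\psi(it)$ are positive for all $t>0$.
Moreover, there is $c>0$ such that $\psi(it)\ge c\,e^{\pi(2n-1/2)t}$ for large $t$.
\end{proposition}

\begin{proof}
Termwise differentiation gives
\[
\frac{\dd F}{\dd v}=\frac{3(4\nu-1)}{8\nu(\nu+1)}\;{}_3F_2\left(\tfrac12,\tfrac52,2\nu+\tfrac12;\nu+1,\nu+2;-v\right).
\]
Since $\nu>\frac12$, formula \eqref{eqn:euler} applies to this series.
Hence $F$ continues to an increasing real analytic function on $(-1,\infty)$, and $F(v)\ge1$ for $v\ge0$.
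As $u(it)>0$, \eqref{eqn:phi} holds on the whole imaginary axis by analyticity.
On that axis we therefore have $\varphi\ge V^{k/4}u^\kappa=2^{k/2}\eta^{2k}u^{\kappa-k/12}>0$. By \eqref{eqn:uS},
\[
\psi(it)=t^{-k}\varphi(i/t)\ge2^{k/2}\,\eta(it)^{2k}\,u(it/2)^{k/12-\kappa}>0.
\]
As $t\to\infty$, this lower bound is asymptotic to a positive multiple of $e^{\pi(\kappa-k/4)t}=e^{\pi(2n-1/2)t}$.
\end{proof}

\subsection{Expansion at the cusp}

\begin{proposition}\label{prop:cusp}
\leavevmode
\begin{enumerate}
\item If $h\in\cS$ and $h(it)\to0$ as $t\to\infty$, then $h$ is a multiple of $\varphi$.
\item There are constants $a_r,b_r$ such that, uniformly in vertical strips as $\im z\to\infty$,
\begin{equation}\label{eqn:psi}
\psi=V^{k/4}\sum_{r=-n}^{0}(a_r+b_r\log u)\,u^r+o(1).
\end{equation}
Here $b_{-n}=0$ and every $b_r$ is nonnegative. If $d\ne12$, then $b_{1-n}>0$.
\end{enumerate}
\end{proposition}

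\begin{proof}
The operator $P(\theta)+uQ(\theta)$ has a regular singular point at $u=0$ with indicial polynomial $P$.
By the theorem of Fuchs and Frobenius \cite[Chapter 4]{CL}, its solutions are finite sums of terms $u^e(\log u)^j\cdot(\text{convergent power series in }u)$ with $P(e)=0$ and $0\le j\le2$.
So for large $\im z$, every $h\in\cS$ has the form
\[
h=V^{k/4}\sum_rp_r(\log u)\,u^r,\qquad r\in(-n+\bZ_{\ge0})\cup(\kappa+\bZ_{\ge0}),
\]
with polynomials $p_r$. Put $p_r=0$ for all other $r$, and write $\delta$ for differentiation of polynomials.
The equation becomes
\begin{equation}\label{eqn:frob}
P(r+\delta)\,p_r=-Q(r-1+\delta)\,p_{r-1}.
\end{equation}
The roots $-n<1-n\le0<\kappa$ of $P$ are simple.
Thus $P(r+\delta)$ lowers degrees by exactly one if $r$ is a root, and preserves them otherwise.
In particular, if $r$ is least with $p_r\ne0$, then $r$ is a root of $P$ and $p_r$ is constant.

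(1) If $h\ne0$ tends to $0$, then this least $r$ is positive, so it equals $\kappa$.
The solution $h-p_\kappa\varphi$ also tends to $0$ and has no $u^\kappa$ term. Hence it is zero.

(2) Take $h=\psi$. The terms with $r>0$ contribute $o(1)$.
By \eqref{eqn:frob}, $p_{-n}$ is a constant $a_{-n}$, and $p_{1-n},\dots,p_0$ have degree at most one.
This gives \eqref{eqn:psi} with $b_{-n}=0$. In particular,
\[
\psi(it)=64^{-n}a_{-n}e^{2\pi nt}+O\bigl(te^{\pi(2n-2)t}\bigr),
\]
so the lower bound in Proposition \ref{prop:pos} forces $a_{-n}>0$.
Since $P'(1-n)=1-\nu$, equation \eqref{eqn:frob} also gives
\begin{equation}\label{eqn:b}
b_{1-n}=\frac{Q(-n)}{\nu-1}\,a_{-n},\qquad b_r=\frac{Q(r-1)}{-P(r)}\,b_{r-1}\quad(2-n\le r\le0).
\end{equation}
The denominators are positive. For $-n\le r\le-1$, the outer factors of
\[
Q(r)=\left(\kappa+\tfrac12-r\right)\left(\kappa-\tfrac32-r\right)\left(r+\kappa+2n-\tfrac12\right)
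\]
are positive, and the middle one is at least $\kappa-\frac12\ge0$. Hence every $b_r$ is nonnegative.
Finally, $Q(-n)=0$ only if $n=1$ and $\kappa=\frac12$, that is, only if $d=12$.
\end{proof}

\subsection{Functional equations}

\begin{proposition}\label{prop:fe}
The functions $\psi_\pm(z)=\psi(z\pm1)$ satisfy $\psi_\pm^*=-\psi_\mp$ and
\begin{equation}\label{eqn:fe}
\psi_++\psi_--2\psi+2\varphi=0.
\end{equation}
\end{proposition}

\begin{proof}
For $z\in\bH$, principal arguments satisfy $\arg\frac zi+\arg\frac{z-1}{iz}=\arg\frac{z-1}i-\frac\pi2$.
Together with \eqref{eqn:phiT}, this gives
\[
\psi_+^*(z)=\left(\frac zi\right)^{-k}\left(\frac{z-1}{iz}\right)^{-k}\varphi\left(-\frac1{z-1}-1\right)
=-\left(\frac{z-1}i\right)^{-k}\varphi\left(-\frac1{z-1}\right)=-\psi_-(z).
\]
Applying $*$, we get $\psi_-^*=-\psi_+$.

Let $h\in\cS$ be the left-hand side of \eqref{eqn:fe}.
The main term of \eqref{eqn:psi} has the form $A(z)+zB(z)$ with $A$ and $B$ of period $1$, so its second difference vanishes.
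Hence $h(it)\to0$, and $h$ is a multiple of $\varphi$ by Proposition \ref{prop:cusp} (1).
On the other hand, $h^*=-h$, so $h(i)=0$. Since $\varphi(i)>0$, we conclude that $h=0$.
\end{proof}

\section{Fourier eigenfunctions}\label{sec:eigen}

\subsection{Construction}

Let $g_z(\bx)=e^{\pi iz\|\bx\|^2}$. For $w\in\bH$, define a radial function on $\bR^d$ by
\begin{equation}\label{eqn:M}
M_d=i\left(\int_{-1}^w\psi_+(z)g_z\,\dd z+\int_1^w\psi_-(z)g_z\,\dd z-2\int_0^w\psi(z)g_z\,\dd z-2\int_w^{i\infty}\varphi(z)g_z\,\dd z\right),
\end{equation}
where the paths are hyperbolic geodesics.

\begin{proposition}\label{prop:M}
The function $M_d$ is independent of $w$, continuous, and integrable, and $\widehat{M_d}=M_d$. It satisfies
\begin{align}
M_d(\bx)&=4\sin^2\left(\frac{\pi\|\bx\|^2}2\right)\int_0^\infty\psi(it)e^{-\pi\|\bx\|^2t}\,\dd t\qquad(\|\bx\|^2>2n),\label{eqn:laplace}\\
M_d(\mathbf0)&=-2\pi\sum_{j=0}^{n-1}b_{-j}c_j,\label{eqn:origin}
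\end{align}
where $c_j$ is the constant term in the $q$-expansion of $V^{k/4}u^{-j}$.
\end{proposition}

\begin{proof}
Since $\varphi$ decays exponentially at $i\infty$, we have $\psi(z)=O(e^{-c/\im z})$ for some $c>0$ as $z\to0$ nontangentially.
Also $|g_z|\le1$ and $\|g_z\|_{L^1}=(\im z)^{-d/2}$.
So the four integrals converge uniformly and in $L^1(\bR^d)$, and both Fubini's theorem and Cauchy's theorem apply up to the cusps.
The derivative of \eqref{eqn:M} with respect to $w$ vanishes by \eqref{eqn:fe}.

We have $\widehat{g_z}=(z/i)^{-d/2}g_{-1/z}$ and $k=2-\frac d2$.
Substituting $z\mapsto-1/z$, we see that the Fourier transform of $\int_a^bh(z)g_z\,\dd z$ is $-\int_{-1/a}^{-1/b}h^*(z)g_z\,\dd z$.
Take $w=i$. By Proposition \ref{prop:fe}, the Fourier transform exchanges the first two integrals in \eqref{eqn:M}, and since $\psi=\varphi^*$ it exchanges the last two.
Hence $\widehat{M_d}=M_d$.

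Now put $s=\|\bx\|^2$, take $w=iT$, and translate the first two paths. As $T\to\infty$,
\[
M_d(\bx)=i\left(e^{-\pi is}\int_0^{iT+1}+\;e^{\pi is}\int_0^{iT-1}-\;2\int_0^{iT}\right)\psi(z)e^{\pi isz}\,\dd z+o(1).
\]
By \eqref{eqn:psi}, $\psi(z)=O(e^{2\pi n\im z})$ as $\im z\to\infty$ in vertical strips.
If $s>2n$, each of the three integrals therefore tends to $i\int_0^\infty\psi(it)e^{-\pi st}\,\dd t$, which gives \eqref{eqn:laplace}.
If $s=0$, then \eqref{eqn:psi} gives
\[
M_d(\mathbf0)=i\int_{iT}^{iT+1}\bigl(\psi(z)-\psi(z-1)\bigr)\,\dd z+o(1)
=-2\pi\sum_{r=1-n}^0b_r\int_{iT}^{iT+1}V^{k/4}u^r\,\dd z+o(1).
\]
The last integral equals $c_{-r}$, and \eqref{eqn:origin} follows.
\end{proof}

\subsection{Nonpositivity of $M_d(\mathbf0)$}

\begin{proposition}\label{prop:origin}
We have $M_d(\mathbf0)\le0$, with strict inequality for $d\ne12$.
\end{proposition}

\begin{proof}
By \eqref{eqn:uV} and Euler's identity $\prod_{m\ge1}(1+q^m)=\prod_{m\text{ odd}}(1-q^m)^{-1}$, the number $64^jc_j$ is the coefficient of $q^j$ in
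\[
\prod_{m\text{ odd}}(1-q^m)^{-2(d-4-12j)}\prod_{m\text{ even}}(1-q^m)^{-(d-4)}.
\]
Thus $c_0=1$, and $c_j>0$ whenever $d-4>12j$.
If $d\le12$, then $n=1$ and only $c_0$ occurs in \eqref{eqn:origin}.
If $d\ge17$, then $d-4>12(n-1)$: this is clear for $n=2$, and for $n\ge3$ it follows from $d+4>16(n-1)$.
In both cases $c_0,\dots,c_{n-1}$ are positive, and the claim follows from Proposition \ref{prop:cusp} (2).

If $13\le d\le16$, then $n=2$, $\kappa\ge2$, and $c_1=(d-16)/32>-1$.
By \eqref{eqn:b}, $b_0/b_{-1}=(\kappa+\frac32)(\kappa-\frac12)(\kappa+\frac52)/(2\kappa)>1$. Hence $b_0+b_{-1}c_1>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $M_d$ is even and equal to its Fourier transform, so is its real part. The function
\[
f(\bx)=\re M_d(\bx)-M_d(\mathbf0)e^{-\pi\|\bx\|^2}
\]
is therefore continuous, integrable, and radial, with $\widehat f=f$ and $f(\mathbf0)=0$.
By \eqref{eqn:laplace} and Propositions \ref{prop:pos} and \ref{prop:origin},
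\[
f(\bx)\ge-M_d(\mathbf0)e^{-\pi\|\bx\|^2}\ge0\qquad(\|\bx\|^2\ge2n),
\]
and $f(\bx)>0$ when $\|\bx\|^2=2n+1$.
Hence $f\in\mathcal A_+(d)\setminus\{0\}$ and $\rA_+(d)\le r(f)\le\sqrt{2n}$.
If $d\ne12$, then $M_d(\mathbf0)<0$, so $f$ is positive on the sphere $\|\bx\|^2=2n$.
By continuity, $r(f)<\sqrt{2n}$.
\end{proof}

\begin{remark}\label{rem:compare}
Multiplication by $\eta^{24n}$ turns $Lh=0$ into the monic equation of weight $4\nu+2$ with exponents $0,1,\nu$.
For $4\mid d$ this is the equation of \cite{FGH}.
In the notation of \cite{Lee}, $64^{-\kappa}\eta^{24n}\varphi$ is $F_{4\nu+4}$ if $d\equiv0\pmod8$, and $G_{4\nu+2}$ if $d\equiv4\pmod 8$.
So these two families are the cases of integral and half-integral $\nu$ in \eqref{eqn:phi}.
For $d=12$, the series reduces to $F(v)=\sqrt{1+v}$, and $M_{12}$ is a multiple of the extremal function of \cite{CG}.
\end{remark}

\end{document}
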